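# Undecidability of the three-body bound state problem on a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study few-body Schrödinger operators on $\mathbb Z^d$ with finitely many orbitals per site, nearest-neighbour hopping and multiplicative pair potentials of finite range. Their ground state energy and dissociation threshold can be computed with error bounds. Nevertheless, no algorithm decides whether a bound state exists. This holds for three particles when $d\ge2$ and for four when $d=1$, within a fixed family depending on one rational parameter. For $d\geq 2$ it also holds for three identical fermions or bosons in an extended Hubbard model. For one particle and two fixed centres, the number of bound states can equal the number of solutions of any given Diophantine equation. For two particles on the line the problem is decidable.

## 1. Introduction and Main Results

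We consider a fixed number of quantum particles that hop on $\mathbb Z^d$ and interact in pairs, and ask whether an algorithm can tell if they bind. The Hamiltonian is

$$H=\sum_{j=1}^N h_j+\sum_{i<j}V_{ij}(x_i-x_j,\alpha_i,\alpha_j).\tag{1.1}$$

Particle $j$ has a position $x_j\in\mathbb Z^d$ and an orbital $\alpha_j$ from a finite set. The operator $h_j$ describes periodic nearest-neighbour hopping, and $V_{ij}$ is a real function of finite support. All coefficients are rational, so $H$ is a finite object. After the centre of mass is removed, let $E(H)$ be the bottom of the spectrum and $\Sigma(H)$ the bottom of the essential spectrum. A *bound state* is an eigenvector with eigenvalue below $\Sigma(H)$. We prove the following.

**Theorem 1.1** (Three particles). *Let $N=3$ if $d\ge2$, and $N=4$ if $d=1$. There is a family $H_\mu$, $0<\mu\le1$, of operators of the form (1.1) such that:*

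1. *the orbital sets and the pair potentials do not depend on $\mu$, the potentials have range two, and the hopping matrices are polynomials in $\mu$ of degree at most two with rational coefficients;*
2. *for $\mu=2^{-k}$, $k\in\mathbb N_0$, we have $\Sigma(H_\mu)=0$ and there is at most one bound state;*
3. *the set of $k$ for which $H_{2^{-k}}$ has a bound state is a complete recursively enumerable set.*

*In particular, no algorithm decides whether an $N$-body operator on $\mathbb Z^d$ has a bound state.*

**Corollary 1.2** (Extended Hubbard model). *For $d\ge2$, Theorem 1.1 also holds for three identical fermions, and for three identical bosons, with a density–density interaction of range four.*

**Theorem 1.3** (Two fixed centres). *Let $f:\mathbb N_0^d\to\mathbb Z$ be a polynomial with integer coefficients or, if $d=1$, an integer linear recurrence sequence. From $f$ one can compute a three-body operator with $h_1=h_2=0$ and on-site potentials whose number of bound states is the number of zeros of $f$. Hence, for such operators:*

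1. *existence of a bound state is undecidable if $d\ge9$;*
2. *finiteness of the number of bound states is undecidable if $d\ge10$;*
3. *an algorithm for existence when $d=1$ would solve the Skolem problem.*

**Theorem 1.4** (The computable part).

1. *For all $N\ge2$ and $d\geq1$, one algorithm computes $E(H)$ and $\Sigma(H)$ to any prescribed accuracy.*
2. *If $N=2$ and $d=1$, existence of a bound state is decidable.*

The definitions are made precise in Section 2. By Theorem 1.4(1), binding can always be confirmed by a finite computation. By Theorem 1.1, its absence cannot. The two together also exclude any computable positive lower bound, in terms of $k$, for the nonzero binding energies of $H_{2^{-k}}$. Given such a bound, a sufficiently accurate value of $E$ would decide the problem.

Our examples use several orbitals, and all particles but one have a flat lowest band. We make no claim about single-orbital particles with the standard Laplacian, or about the continuum. Two cases of (1.1) remain open: two particles in dimension $d\geq2$, and three particles on the line. For the latter, Theorem 1.3(3) shows that an algorithm would also decide whether a linear recurrence has a zero, which is a long-standing problem [18].

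### 1.1. Undecidability in Quantum Spectral Theory

Cubitt, Perez-Garcia and Wolf [6] proved that the spectral gap of a translation-invariant spin system in the plane is undecidable. Bausch, Cubitt, Lucia and Perez-Garcia [2] extended this to chains. Both results concern the thermodynamic limit, as does the earlier work of Lloyd [14] in its use of an unbounded memory.

With finitely many degrees of freedom, undecidability is known for ground state energies of polynomial bosonic Hamiltonians. There a Diophantine equation is written directly in terms of number operators; see Kieu [12] and Chabaud, Joseph, Mehraban and Motamedi [4]. Colbrook and Coote [5] give lower bounds for computing spectral types of one-dimensional Schrödinger operators whose potentials are specified by programs. In Theorem 1.1, by contrast, the particle number is fixed, the operator is bounded, and the particles move freely once they are more than two sites apart.

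Several ideas in the proof come from earlier work. Encoding a computation in the kernel of a positive operator goes back to Feynman [7] and Kitaev [13]. Operators of the form $A^*(1-P)A$ were used by Subaşı, Somma and Orsucci [19] to encode linear systems. Our particles imitate an automaton with movable markers, a model studied by Blum and Hewitt [3], and this automaton runs a counter machine of Minsky [16]. Gamarnik [8] used counter machines in a related way for random walks in an orthant. The work here is to realize the automaton with one-particle hopping and multiplicative pair potentials alone, while keeping the threshold exactly at zero.

### 1.2. Few-Body Lattice Operators

Finding conditions for binding is a basic problem for lattice few-body systems; see the surveys of Mattis [15] and Mogilner [17]. For two particles in one dimension and a single band, Valiente [21] reduces the problem to a polynomial equation. For three particles, Albeverio, Lakaev and Muminov [1] analyse the Efimov effect. Kholmatov and Muminov [11] give sufficient conditions for $N$-body binding. We know of no previous result on whether an effective necessary and sufficient condition can exist. Theorem 1.1 shows that in the class (1.1) it cannot.

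### Organization of the paper

Section 2 contains the definitions and an abstract estimate. Theorem 1.1 and Corollary 1.2 are proved in Section 3, Theorem 1.3 in Section 4, and Theorem 1.4 in Section 5.

## 2. Few-Body Operators

### 2.1. Definitions

Put $U=\{0,\pm e_1,\dots,\pm e_d\}\subset\mathbb Z^d$. Particle $j$ has the state space $\ell^2(\mathbb Z^d\times O_j)$, with $O_j$ finite, and

$$(h_j\psi)(x)=\sum_{u\in U}T_j(u)\psi(x+u),\qquad T_j(-u)=T_j(u)^{\mathsf T}.$$

The potential $V_{ij}$ acts by multiplication. It has *range* $\rho$ if it vanishes for $|x_i-x_j|_1>\rho$.

The operator (1.1) commutes with simultaneous translations of all particles. The Floquet–Bloch transform therefore decomposes it into fibres $H(K)$, $K\in[0,2\pi)^d$, acting on square-summable functions of the orbitals and of the relative positions $y_j=x_j-x_1$, $j\ge2$. We set

$$\widehat H=H(0),\qquad E(H)=\inf\sigma(\widehat H),\qquad \Sigma(H)=\inf\sigma_{\rm ess}(\widehat H).$$

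Bound states are counted with multiplicity.

In Theorems 1.1 and 1.3, particle 1 has a single orbital and $h_1=0$. All fibres then coincide with the operator obtained by fixing that particle at the origin, so the choice $K=0$ is immaterial.

"Algorithm" means Turing machine, with rational numbers as input.

### 2.2. An Abstract Estimate

Let $S$ be an operator on a Hilbert space with $\|S\|\le\frac12$, and let $P$ be an orthogonal projection. Define

$$G=(1-S)^{-1},\qquad D=(1-P)(1-S).$$

Then $\|G\|\le2$, and $DG\zeta=0$ for $\zeta\in\operatorname{ran}P$. Every vector $\varphi$ decomposes as

$$\varphi=G\zeta+GD\varphi,\qquad \zeta=P(1-S)\varphi.\tag{2.1}$$

**Lemma 2.1.** *Let $R_1,R_2$ be operators of norm at most one. If the vector $\zeta$ in (2.1) satisfies $\|R_1G\zeta\|\le\|R_2G\zeta\|$, then*

$$\|R_1\varphi\|^2\le17\left(\|D\varphi\|^2+\|R_2\varphi\|^2\right).$$

*Proof.* Using (2.1) twice,

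$$\|R_1\varphi\|\le\|R_1G\zeta\|+2\|D\varphi\|\le\|R_2G\zeta\|+2\|D\varphi\|\le\|R_2\varphi\|+4\|D\varphi\|.$$

The Cauchy–Schwarz inequality gives the claim. ∎

Thus a small attraction $-\delta R_1^*R_1$ can make $D^*D+R_2^*R_2$ negative only by acting on the kernel of $D$. We shall arrange that this kernel records the runs of a machine.

## 3. Three Particles Can Run a Computation

This section proves Theorem 1.1. We first describe a walker that uses markers as counters, and then realize the walker and the markers as particles.

### 3.1. Counter Machines

A two-counter machine is a finite program acting on $(a_1,a_2)\in\mathbb N_0^2$. An instruction increments a counter, or halts, or branches according to whether a counter is zero and decrements it if it is not.

**Lemma 3.1.** *There is a two-counter machine $\mathcal M$ which, started from $(k,0)$, either runs forever or halts with counters $(k,0)$. The set $\mathcal K$ of $k$ for which it halts is a complete recursively enumerable set.*

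*Proof.* Fix a complete recursively enumerable set $\mathcal R$. Take a register machine with registers $z_1,\dots,z_s$ that loops forever unless initially $z_2=\dots=z_s=0$ and $z_1\in\mathcal R$. In that case it restores the initial contents of its registers and halts.

Minsky's simulation [16, Ch. 14] stores $c\,p_1^{z_1}\cdots p_s^{z_s}$ in the first counter, where $p_1=2,p_2,\dots,p_s$ are distinct primes and $c$ is coprime to them. The second counter is empty between simulated steps. The simulation only multiplies by, divides by, and tests divisibility by the $p_j$, so $c$ never changes. Let the machine loop on input $k=0$. It then has the first property, and $2^n\in\mathcal K$ if and only if $n\in\mathcal R$. ∎

### 3.2. A Walker with Markers

Put $m=1$ if $d\ge2$, and $m=2$ if $d=1$. Marker $0$ stays at $\beta_0=0$. The other markers have positions $\beta=(\beta_1,\dots,\beta_m)\in(\mathbb Z^d)^m$. The walker has a position $x\in\mathbb Z^d$ and a state $q$ in a finite set $Q$. Put $r=1/(4|Q|)$. There are three kinds of states.

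- A *free state* has one or two moves $(q',u)$ with $u\in U$, at most one of them with $u\ne0$. Such a move leads from $(q,x,\beta)$ to $(q',x+u,\beta)$. It carries a real weight of modulus at most $r$.
- A *contact state* has data $(i,u,q')$, where $0\le i\le m$, $u\in U$, and $u=0$ if $i=0$. If $\beta_i\in\{x,x+u\}$, its one move puts marker $i$ at $x+u$ and changes the state to $q'$, with weight $r$. Otherwise there is no move.
- The *accepting state* $q_*$ has no moves.

On $\mathcal L=\ell^2(Q\times\mathbb Z^d\times(\mathbb Z^d)^m)$ define

$$(S\varphi)(v)=\sum_{\text{moves }v\to v'}\operatorname{weight}(v\to v')\,\varphi(v').$$

At most two moves leave a configuration and at most $2|Q|$ enter it. Schur's test gives $\|S\|\le2r|Q|^{1/2}\le\frac12$.

Let $P$ be the projection onto the configurations $(q_*,0,\beta)$. We regard $\zeta\in\operatorname{ran}P$ as a function of $\beta$. Define $G$ and $D$ as in Section 2.2. The entry $G(v,v')$ is the sum, over all runs from $v$ to $v'$, of the product of the weights.

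The counter values $(a_1,a_2)$ are represented by the marker positions

$$\beta[a_1,a_2]=\begin{cases}a_1e_1+a_2e_2,&d\ge2,\\ (a_1,a_2),&d=1.\end{cases}$$

**Lemma 3.2.** *There is a walker with two distinguished free states $t_1,t_2$, which depends on $\mu$ only through two weights proportional to $\mu$, with the following property. Put $(R_j\varphi)(\beta)=\varphi(t_j,0,\beta)$. There are numbers $w_k\ge0$, positive exactly for $k\in\mathcal K$, such that for all $\zeta\in\operatorname{ran}P$ and $\beta=\beta[k,0]$, $k\in\mathbb N_0$,*

$$(R_1G\zeta)(\beta)=\tfrac12\mu\,w_k\,\zeta(\beta),\qquad (R_2G\zeta)(\beta)=(2^{-k}-\mu)\,w_k\,\zeta(\beta).\tag{3.1}$$

*Both left-hand sides vanish at all other $\beta$.*

*Proof.* Weights equal $r$ unless stated otherwise. We use four building blocks.

- A *step* in direction $u$ is a free state with the single move $(\text{next},u)$.
- A *glide* in direction $u$ is a free state $q$ with the moves $(q,u)$ and $(\text{next},0)$. It allows any number of steps, including none.
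- A *check* of marker $i$ is a contact state $(i,0,\text{next})$.
- A *push* of marker $i$ by $u$ is a check followed by a contact state $(i,u,\text{next})$. It can be completed exactly when $\beta_i=x$, and it moves the marker by $u$.

If $d\geq2$, counter $j$ belongs to marker $1$ and has direction $f_j=e_j$. If $d=1$, it belongs to marker $j$ and has direction $f_j=e_1$. A *trip* for counter $j$ consists of the following parts.

1. If $d\geq2$, a glide in the direction of the other counter.
2. In direction $f_j$: a glide (no guard), or nothing (guard $a_j=0$), or a step and then a glide (guard $a_j>0$).
3. A check of the marker of counter $j$, or a push of it by $\pm f_j$.
4. Glides in directions $-f_1$ and $-f_2$, and a check of marker $0$.

Suppose a trip starts at $x=0$ with $\beta=\beta[a_1,a_2]$ and $a_1,a_2\ge0$. It can be completed exactly when its guard holds. It then ends at $x=0$, with $a_j$ changed as prescribed by part 3.

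An increment of $\mathcal M$ is implemented by one trip. A branching instruction is a free state with two moves of zero displacement, leading to the two guarded trips. The halting instruction is $q_*$. A run of the walker can therefore reach $q_*$ only by following the computation of $\mathcal M$, and it can do so whenever that computation halts.

Now add two glides $s_1,s_2$ in direction $e_1$. The move from $s_2$ to itself has weight $r/2$. Both glides exit into the same check of marker $1$. This check is followed by a glide in direction $-e_1$, a check of marker $0$, a trip with guard $a_2=0$ and no push, and then the first instruction of $\mathcal M$.

A run from $(s_j,0,\beta)$ passes these tests only if $\beta=\beta[k,0]$ for some $k\geq0$. In that case it makes exactly $k$ steps in the state $s_j$. By Lemma 3.1, it can reach $q_*$ exactly when $k\in\mathcal K$, and then the markers are back at $\beta$. Let $w_k/r$ be the total weight of these runs from $s_1$. Since all weights involved are positive, $w_k>0$ exactly for $k\in\mathcal K$. The total weight from $s_2$ is $2^{-k}w_k/r$.

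Finally, give $t_1$ the move $(s_1,0)$ with weight $r\mu/2$. Give $t_2$ the moves $(s_2,0)$ and $(s_1,0)$ with weights $r$ and $-r\mu$. This yields (3.1). ∎

### 3.3. The Hamiltonian

The operator $D^*D$ is not of the form (1.1), since its interactions change states and move markers. We remove both features with auxiliary orbitals.

There are $m+2$ particles.

- Marker $0$ is particle 1. It has one orbital and does not hop.
- Each marker $i\geq1$ has an orbital $\omega_i\in U$.
- The walker has the orbitals $q\in Q$, and one more orbital $\bar q$ for each contact state $q$.

Fix marker $0$ at the origin, and put $\omega_0=0$. Write a wave function as $\Psi=(\Psi_\omega)_{\omega\in U^m}$, where each $\Psi_\omega$ is a function of the walker's orbital, $x$ and $\beta$. For $i\ge1$ and $u\neq0$, let

$$\nabla_{i,u}g=g-g(\,\cdot\,,\beta_i+u),\qquad \nabla_\omega=\prod_{i:\,\omega_i\ne0}\nabla_{i,\omega_i}.$$

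Let $\omega^i$ denote $\omega$ with its $i$-th entry replaced by $0$.

We call the following configurations *forbidden*. For a contact state $q$ with data $(i,u,q')$, they are:

- orbital $q$, with $|\beta_i-x|_1>2$;
- orbital $q$, with $\omega_i=0$ and $\beta_i\notin\{x,x+u\}$;
- orbital $q$, with $\omega_i=u\ne0$ and $\beta_i=x$;
- orbital $\bar q$, with $\omega_i=0$ and $\beta_i=x+u$.

In addition, orbital $q_*$ is forbidden when $x\neq0$.

Let $\mathfrak p(\Psi)$ be the sum of the squared moduli of the following *residuals*, over all values of their arguments.

**(a)** For a free state $q$, the number $((1-S)\Psi_\omega)(q,x,\beta)$. For a contact state $q$ with data $(i,u,q')$, the number

$$\Psi_\omega(q,x,\beta)+\Psi_\omega(\bar q,x,\beta)-r\Psi_\omega(q',x,\beta).$$

**(b)** For $i\geq1$ and $\omega_i\ne0$, the values of $\Psi_\omega-\nabla_{i,\omega_i}\Psi_{\omega^i}$.

**(c)** The values of $\Psi$ at the forbidden configurations.

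Set $\delta=10^{-4}|U|^{-m}$, and define $\widehat H_\mu$ by

$$\langle\Psi,\widehat H_\mu\Psi\rangle=\mathfrak q(\Psi)-\delta\sum_\omega\|R_1\Psi_\omega\|^2,\qquad \mathfrak q(\Psi)=\mathfrak p(\Psi)+\sum_\omega\|R_2\Psi_\omega\|^2.\tag{3.2}$$

**Lemma 3.3.** *The operator (3.2) comes from an operator of the form (1.1) that satisfies Theorem 1.1(1).*

*Proof.* The residuals (a) act on the walker alone, and each involves at most two adjacent sites. They contribute a nearest-neighbour hopping operator, quadratic in $\mu$. In the same way, the residuals (b) give the hopping operator of marker $i$.

The residuals (c) give multiplication by the indicator function of the forbidden set. For each orbital of the walker, this set is described in terms of a single marker. For $\bar q$, its indicator is a pair potential of range at most one. For a contact state $q$ or for $q_*$, its indicator equals $1$ plus a pair potential with values in $\{0,-1\}$ and range at most two. The constant $1$ is an on-site energy of that orbital, and belongs to the walker's one-particle operator.

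The two remaining terms are an on-site potential between the walker and marker $0$. It equals $1$ on the orbital $t_2$ and $-\delta$ on the orbital $t_1$. ∎

The next lemma compares $\mathfrak p$ with the operator $D$.

**Lemma 3.4.**

1. *Every $\varphi\in\ker D$ has an extension $\Psi$ with $\mathfrak p(\Psi)=0$ and $\Psi_\omega(q,\cdot)=\nabla_\omega\varphi(q,\cdot)$ for all $q\in Q$ and $\omega\in U^m$. The extension depends linearly on $\varphi$.*
2. *Given any $\Psi$, let $\varphi\in\mathcal L$ be the restriction of $\Psi_0$ to the orbitals in $Q$. Then*

$$\|D\varphi\|^2\le8\,\mathfrak p(\Psi),\qquad \|R_1\Psi_\omega\|\le4\|R_1\varphi\|+3\,\mathfrak p(\Psi)^{1/2}.$$

*Proof.* (1) Put $\Psi_0(q,\cdot)=\varphi(q,\cdot)$ and $\Psi_0(\bar q,\cdot)=r\varphi(q',\cdot)-\varphi(q,\cdot)$. Then put $\Psi_\omega=\nabla_\omega\Psi_0$. The residuals (b) vanish by definition. The residuals (a) vanish for $\omega=0$, and hence for all $\omega$, because they commute with translations in $\beta$.

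Consider (c) for a contact state with data $(i,u,q')$. Displaying only the position of marker $i$, the equation $D\varphi=0$ says that

$$\varphi(q,x,\beta_i)=r\,\mathbf 1_{\{x,x+u\}}(\beta_i)\,\varphi(q',x,x+u).$$

So $\varphi(q,x,\cdot)$ is supported in $\{x,x+u\}$, and its differences in $\beta_i$ are supported within distance two of $x$. If $u\neq0$, then $\nabla_{i,u}\varphi(q,x,\cdot)$ vanishes at $\beta_i=x$. Also $\Psi_0(\bar q,x,x+u)=0$. These properties are preserved by taking differences in the position of another marker. Finally, $D\varphi=0$ gives $\varphi(q_*,x,\beta)=0$ for $x\ne0$. Thus all residuals (c) vanish.

(2) At a free state, $D\varphi$ is a residual (a). At $q_*$ it is a residual (c) if $x\ne0$, and zero if $x=0$. At a contact state there are three cases.

- If $\beta_i\notin\{x,x+u\}$, then $D\varphi=\varphi(q,x,\beta_i)$ is a residual (c).
- If $\beta_i=x+u$, then $D\varphi=\varphi(q,x,x+u)-r\varphi(q',x,x+u)$. This is a residual (a) minus the residual (c) of $\bar q$.
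- If $\beta_i=x$ and $u\ne0$, then $D\varphi$ is the preceding expression plus $\varphi(q,x,x)-\varphi(q,x,x+u)$. This difference is the residual (c) at $\omega_i=u$, $\beta_i=x$, minus a residual (b).

Each entry of $D\varphi$ is therefore a signed sum of at most four residuals, and each residual is used at most twice. This proves the first inequality.

Since $m\le2$ and $\|\nabla_{i,u}\|\le2$, at most two uses of (b) give $\|\Psi_\omega-\nabla_\omega\Psi_0\|\le3\mathfrak p(\Psi)^{1/2}$. The second inequality follows, because $R_1$ commutes with $\nabla_\omega$ and $\|\nabla_\omega\|\le4$. ∎

### 3.4. Proof of Theorem 1.1

Part (1) is Lemma 3.3. Fix $k\in\mathbb N_0$ and let $\mu=2^{-k}$.

**Step 1: lower bound.** Given $\Psi$, define $\varphi$ as in Lemma 3.4(2), and $\zeta$ by (2.1). Suppose that

$$w_k\,\zeta(\beta[k,0])=0.\tag{3.3}$$

For every $k'\neq k$ we have $|2^{-k'}-\mu|\ge\mu/2$. By (3.1) and (3.3), it follows that $\|R_1G\zeta\|\le\|R_2G\zeta\|$. Lemmas 2.1 and 3.4 now give

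$$\|R_1\varphi\|^2\le17\left(8\mathfrak p(\Psi)+\|R_2\varphi\|^2\right)\le144\,\mathfrak q(\Psi),$$

and hence $\|R_1\Psi_\omega\|\le51\,\mathfrak q(\Psi)^{1/2}$ for every $\omega$. Since $51^2|U|^m\delta<1$, the form (3.2) is nonnegative at $\Psi$.

If $k\notin\mathcal K$, then $w_k=0$ and (3.3) holds for all $\Psi$. Thus $\widehat H_\mu\ge0$. If $k\in\mathcal K$, then (3.3) is a single linear condition, so the negative spectral subspace has dimension at most one. In both cases $\Sigma(H_\mu)\ge0$.

**Step 2: the threshold is zero.** Let $\zeta$ be the unit vector at a point $\beta$ that is not of the form $\beta[k',0]$. Let $\Psi$ be the extension of $G\zeta$ given by Lemma 3.4(1). All residuals of $\Psi$ vanish, and by Lemma 3.2 so do all $R_j\Psi_\omega=\nabla_\omega R_jG\zeta$. Hence $\widehat H_\mu\Psi=0$.

There are infinitely many such $\beta$, and the resulting vectors are linearly independent. Therefore $0\in\sigma_{\rm ess}(\widehat H_\mu)$, and $\Sigma(H_\mu)=0$.

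**Step 3: halting produces a bound state.** Let $k\in\mathcal K$. Let $\zeta$ be the unit vector at $\beta[k,0]$, and let $\Psi$ be the extension of $G\zeta$. By (3.1), $R_2G\zeta=0$ and $R_1G\zeta\ne0$. Thus $\mathfrak q(\Psi)=0$, and the form (3.2) is negative at $\Psi$.

We conclude that $H_{2^{-k}}$ has exactly one bound state if $k\in\mathcal K$, and none otherwise. Lemma 3.1 completes the proof. ∎

### 3.5. Proof of Corollary 1.2

Let $d\ge2$, and call the fixed marker, the movable marker and the walker $A$, $B$ and $C$. Define a single species whose orbital set is the disjoint union of their three orbital sets, with one-particle operator $h_A\oplus h_B\oplus h_C$. Keep the potentials $V_{CA}$ and $V_{CB}$. Add a repulsion equal to $1$ between two $A$'s on the same site, and between two $B$'s at distance at most four. In second quantization this is a Hubbard model with density–density interaction.

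The number of particles of each type is conserved. For either statistics, the sector $ABC$ is unitarily equivalent to $H_\mu$. It suffices to show that all other sectors are nonnegative. Their fibres are then nonnegative too, by continuity in $K$.

The one-particle operators are nonnegative, and so is $h_C+V_{CB}$, since each is a sum of squares. We claim that $h_C$ remains nonnegative in the presence of one $A$, or of two $A$'s on distinct sites. Define $S,P,R_1,R_2$ as before, but let either $A$ play the role of marker $0$, and give no moves to the contact states of $B$. Every run from $t_j$ to $q_*$ would have to pass such a state, so $R_jGP=0$. The bound $\|D\varphi\|^2\le8\mathfrak p$ holds with the same proof. Lemma 2.1 and $136\delta<1$ prove the claim.

If two $A$'s share a site, the second copy of $V_{CA}\ge-1$ is compensated by their repulsion. This settles $AAC$. In the sector $BBC$, both copies of $V_{CB}\geq-1$ can be nonzero only where the two $B$'s are within distance four, and there the repulsion compensates for one of them.

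The sector $ACC$ is a sum of two copies of $h_C+V_{CA}$. The sector $BCC$ is $h_B$ plus two copies of $h_C+V_{CB}$. All remaining sectors contain only nonnegative terms. ∎

## 4. Two Fixed Centres

We turn to Theorem 1.3. Here the markers never move, and the arithmetic is carried by the Green's function of the third particle.

### 4.1. The Hamiltonian

From $f$ one can compute integer matrices $M_1,\dots,M_d$ and an integer vector $v$ such that the first coordinate of

$$M_1^{n_1}\cdots M_d^{n_d}v\tag{4.1}$$

is $f(n)$ for all $n\in\mathbb N_0^d$. For a polynomial, let $M_j$ shift the $j$-th variable in the space of polynomials of degree at most $\deg f$. Take $v=f$, and use the monomial basis starting with $1$. For a recurrence, use its companion matrix.

Append one coordinate on which every $M_j$ acts as the identity and $v$ has entry $1$. The last coordinate of (4.1) is then $1$.

The mobile particle has a wave function $\varphi=(\varphi_1,\dots,\varphi_d,\varphi_*)$ on $\mathbb Z^d$. Each $\varphi_j$ takes values in the space on which the matrices act, and $\varphi_*$ is scalar. With the convention $\varphi_{d+1}=\varphi_*v$, define

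$$(S\varphi)_j(x)=rM_j\varphi_j(x+e_j)+r\varphi_{j+1}(x),\qquad (S\varphi)_*=0.$$

Choose a rational $r\in(0,1)$ small enough that $\|S\|\le\frac12$.

Place the centres at $0$ and $\beta$. Let $P$ be the rank-one projection onto the value $\varphi_*(\beta)$. Let $R_2\varphi$ be the first coordinate of $\varphi_1(0)$, and $R_1\varphi$ its last coordinate. Since $PS=0$,

$$H^\beta:=D^*D+R_2^*R_2-\tfrac1{17}R_1^*R_1=(1-S)^*(1-S)-P+R_2^*R_2-\tfrac1{17}R_1^*R_1.$$

The first term on the right is a nearest-neighbour hopping operator. The others are multiplicative on-site potentials at the two centres. Thus $\widehat H=\bigoplus_{\beta\in\mathbb Z^d}H^\beta$ comes from a three-body operator with $h_1=h_2=0$.

### 4.2. Proof of Theorem 1.3

Let $g=G\zeta_0$, where $\zeta_0$ is the coordinate vector spanning $\operatorname{ran}P$. Then $g_*$ is the indicator function of $\{\beta\}$, and

$$g_j(x)=\sum_{n\ge0}r^{n+1}M_j^n\,g_{j+1}(x+ne_j).$$

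If $\beta\notin\mathbb N_0^d$, this gives $R_1g=R_2g=0$. Hence $H^\beta\geq0$ by Lemma 2.1, and $H^\beta g=0$. In particular, $\widehat H$ has an infinite-dimensional kernel.

If $\beta\in\mathbb N_0^d$, then

$$R_1g=r^{d+|\beta|_1},\qquad R_2g=f(\beta)\,r^{d+|\beta|_1}.$$

When $f(\beta)\ne0$ we have $|f(\beta)|\geq1$, and Lemma 2.1 gives $H^\beta\ge0$. When $f(\beta)=0$ we have $\langle g,H^\beta g\rangle<0$. In that case $H^\beta$ has exactly one negative eigenvalue, because it is a nonnegative operator minus one of rank one.

It remains to see that these eigenvalues accumulate only at zero. By (2.1),

$$|R_1\varphi|\le\tfrac32|R_1g|\,\|\varphi\|+2\|D\varphi\|,$$

so that

$$\tfrac1{17}|R_1\varphi|^2\le|R_1g|^2\|\varphi\|^2+\|D\varphi\|^2.$$

Therefore $H^\beta\ge-r^{2(d+|\beta|_1)}$, which tends to zero as $|\beta|_1\to\infty$. It follows that $\Sigma(H)=0$, and the bound states correspond one-to-one to the zeros of $f$.

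By Matiyasevich's nine unknowns theorem [10], it is undecidable whether an integer polynomial in nine variables has a zero in $\mathbb N_0^9$. Regarded as a polynomial in $d\ge10$ variables, it has either no zeros or infinitely many. This proves (1) and (2). The Skolem problem asks whether an integer linear recurrence sequence has a zero, which gives (3). ∎

## 5. What Can Be Computed

### 5.1. Proof of Theorem 1.4(1)

We use a standard localization argument. For its use in computing spectra from local patches, see Hege, Moscolari and Teufel [9].

Put $n=d(N-1)$. The kinetic part of $\widehat H$ is a finite sum of matrices times translations of $\mathbb Z^n$ by vectors with entries in $\{0,\pm1\}$. Let $\tau$ be a rational upper bound for the sum of the norms of these matrices. For $\ell\in\mathbb N$ and $y\in\mathbb Z^n$, let $\Lambda_y=y+\{0,\dots,\ell-1\}^n$. Let $e(y)$ be the lowest eigenvalue of the compression of $\widehat H$ to $\Lambda_y$.

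Every point lies in $\ell^n$ boxes. Two points at sup-distance one lie together in at least $(1-n/\ell)\ell^n$ boxes. Therefore

$$\Big|\langle\psi,\widehat H\psi\rangle-\ell^{-n}\sum_y\langle\mathbf 1_{\Lambda_y}\psi,\widehat H\mathbf 1_{\Lambda_y}\psi\rangle\Big|\le\frac{n\tau}{\ell}\|\psi\|^2.\tag{5.1}$$

Together with the variational principle, this gives

$$\inf_y e(y)-\frac{n\tau}\ell\le E(H)\le\inf_y e(y).$$

Let $\rho$ bound the range of the potentials, and put $L=\ell+\rho$ and $y_1=0$. Join particles $i$ and $j$ by an edge if $|y_i-y_j|_\infty<L$. The compression to $\Lambda_y$ depends only on this graph and on the differences $y_i-y_j$ along its edges. Call $y$ *separated* if the graph is disconnected.

All but finitely many $y$ are separated. Applying (5.1) to functions that vanish on a large finite set gives the lower bound in

$$\inf_{y\text{ separated}}e(y)-\frac{n\tau}\ell\le\Sigma(H)\le\inf_{y\text{ separated}}e(y).$$

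For the upper bound, move a component not containing particle 1 far away. The same compression then occurs in infinitely many mutually distant boxes, and the min–max principle applies.

Finally, order the particles along each coordinate axis and shorten every gap larger than $L$ to $L$. This changes neither the graph nor the compression. Both infima may therefore be restricted to $|y|_\infty\le NL$. They are minima over finitely many eigenvalues of explicit rational matrices. Choosing $\ell$ large gives any prescribed accuracy. ∎

### 5.2. Proof of Theorem 1.4(2)

For $N=2$ and $d=1$ we have $\widehat H=T+V$. Here $T$ is a block Laurent operator with symbol $T(z)=T_-z^{-1}+T_0+T_+z$, and $V$ has finite rank. The condition $\lambda<\Sigma(H)$ says that $T(z)-\lambda$ is positive definite for all $|z|=1$. This is a first-order condition over $\mathbb R$.

Let $\Pi$ be the projection onto the support of $V$. By the Birman–Schwinger principle, such a $\lambda$ is an eigenvalue exactly when

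$$\det\big(1+\Pi(T-\lambda)^{-1}\Pi V\big)=0.$$

Each entry of $\Pi(T-\lambda)^{-1}\Pi$ is the sum of the residues in $|z|<1$ of a rational function of $z$. The coefficients of this function are explicit polynomials in $\lambda$. We can express the sum by a first-order formula: quantify over the poles and the partial fraction coefficients, and take a disjunction over the finitely many patterns of multiplicities.

Existence of a bound state is thus an explicit sentence about the ordered field $\mathbb R$ with rational parameters. Such sentences are decidable by Tarski's theorem [20]. ∎
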